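\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{E_n}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\pl}{\partial}
\newcommand{\heading}[2]{\setcounter{equation}{0}%
\renewcommand{\theequation}{#1.\arabic{equation}}%
\bigskip\begin{center}{\bf #2}\end{center}}
\begin{document}

\begin{center}{\large\bf Traces, Odd Permutations and Painlev\'e}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Tracy and Widom found the generating functions and the limit law for the
length of the longest increasing subsequence in the hyperoctahedral groups,
and expressed the underlying Toeplitz determinant through Painlev\'e V. We
give short proofs of these results. The number of permutations to be
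counted is the trace of one involution on a space of $\cU(n)$-invariants,
and computing this trace replaces all the tableau correspondences of the
earlier proofs. The Painlev\'e equations come from Jacobi's identity for
the minors of one matrix. As before, the limit law is deduced from the
theorem of Baik, Deift and Johansson for the symmetric groups.

\heading{1}{I. Introduction}

For real $t$ let $f_k$ be the Fourier coefficients of
$f(z)=e^{t(z+z^{-1})}$, and put
\[T_n(f)=(f_{j-k})_{j,k=0}^{n-1},\qquad D_n(t)=\det T_n(f),\qquad D_0=1.\]
Since $f>0$ on the unit circle, $D_n>0$. Let $U_n$ be the last component of
the vector $T_n(f)^{-1}(f_1,\dots,f_n)^{T}$, with the convention $U_0=-1$,
and let $\Phi_n=1-U_n^2$. C.~A.~Tracy and H.~Widom \cite{TW} showed that
for $n\ge1$
\begin{equation}
D_n(t)=\exp\left(4\int_0^t\log(t/x)\,x\,\Phi_n(x)\,dx\right),\label{Dform}
\end{equation}
and that $\Phi_n=1-t^{2n}/(n!)^2+O(t^{2n+1})$ solves the following form of
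Painlev\'e V:
\begin{equation}
\Phi_n''=\frac12\Big(\frac1{\Phi_n-1}+\frac1{\Phi_n}\Big)(\Phi_n')^2
-\frac{\Phi_n'}{t}-8\Phi_n(\Phi_n-1)
+\frac{2n^2}{t^2}\,\frac{\Phi_n-1}{\Phi_n}.\label{PV}
\end{equation}
Along with this they obtained the discrete Painlev\'e II equation
\begin{equation}
\frac nt\,U_n+\Phi_n\,(U_{n-1}+U_{n+1})=0\label{dPII}
\end{equation}
and, for $W=U_n/U_{n-1}$, the Painlev\'e III equation
\begin{equation}
(t\,W'/W)'=4(n-1)\,W-4n\,W^{-1}+4t\,(W^2-W^{-2}).\label{PIII}
\end{equation}

Equation (\ref{dPII}) goes back to V.~Periwal and D.~Shevitz \cite{PS} and
an equivalent of (\ref{PV}) to M.~Hisakado \cite{H}. Other derivations use
orthogonal polynomials, Virasoro constraints, Riemann--Hilbert problems or
B\"acklund transformations; P.~J.~Forrester and N.~S.~Witte \cite{FW}
compare them. In Secs.~II and III we get all four formulas from Jacobi's
identity and a rescaling of $z$. Jacobi's identity is a standard source of
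bilinear equations (see, e.g., \cite{K,V}), and the rescaling was used in
\cite{TW} for (\ref{Dform}). Together they make it unnecessary to
differentiate an inverse matrix or to prove (\ref{dPII}) separately.

Our main concern is the combinatorial part of \cite{TW}. For $\si$ in the
symmetric group $\cS_N$ let $\ell_N(\si)$ be the greatest length of an
increasing subsequence of $\si(1),\dots,\si(N)$. J.~Baik, P.~Deift and
K.~Johansson \cite{BDJ} proved that for $\si$ uniform in $\cS_N$ and every
real $s$
\begin{equation}
\lim_{N\to\infty}{\rm Prob}\left(\ell_N(\si)\le2\sqrt N+sN^{1/6}\right)
=F(s):=\exp\left(-\int_s^\infty(x-s)\,q(x)^2\,dx\right),\label{BDJ}
\end{equation}
where $q''=sq+2q^3$ and $q(s)\sim{\rm Ai}(s)$ as $s\to\infty$. Call $\si$
{\it odd\/} if it commutes with the reversal $\rho(i)=N+1-i$.\footnote{When
the $N$ points are placed symmetrically about $0$ this reads
$\si(-i)=-\si(i)$. The word does not refer to the sign of $\si$.} If
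$N=2k+\ep$ with $\ep=0$ or $1$, the odd permutations form a hyperoctahedral
group $\cO_N$ of order $2^k\,k!$. Let $f_{Nn}$ and $b_{Nn}$ be the numbers
of $\si$ with $\ell_N(\si)\le n$ in $\cS_N$ and in $\cO_N$, respectively.
Theorem~1 of \cite{TW} writes each of
\begin{equation}
G_n(t)=\sum_{k\ge0}b_{2k\,n}\,\frac{t^{2k}}{(k!)^2},\qquad
H_n(t)=\sum_{k\ge0}b_{2k+1\,n}\,\frac{t^{2k}}{(k!)^2}\label{GH}
\end{equation}
as a product of two of the determinants $D_m$, and Theorem~2 says that the
limit law for $\cO_N$ is $F^2$. Both are stated and proved in Sec.~V.

The earlier proofs known to us all rest on domino tableaux. That of
\cite{TW} starts from integral formulas for $b_{Nn}$ which E.~Rains
\cite{R} had obtained with their help. It continues with a long calculation
for $H_n$ and a de-Poissonization. A.~Borodin \cite{B} gave a simpler proof
of Theorem~2, from Rains's correspondence between odd permutations and
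pairs of domino tableaux and the Fomin--Stanton factorization of the rim
hook lattice. The briefest derivation of $G_n$ is that of Baik and Rains
\cite[Sec.~1]{BR}, which quotes four results: the Robinson--Schensted
correspondence, Sch\"utzenberger's theorem on evacuation, a bijection from
self-evacuating tableaux to domino tableaux, and the Stanton--White
bijection from these to pairs of tableaux.

Baik and Rains suggested that invariant theory might give a more uniform
proof. They showed that the permutations with $\ell_N\le n$ form a basis
for a space of $\cU(n)$-invariants, but noted that it was unclear how to
run the same argument in the hyperoctahedral group \cite[Sec.~8]{BR}. Our
observation is that one does not have to. {\it Conjugation by $\rho$
permutes the basis for $\cS_N$, and its fixed points are the odd
permutations.} Hence $b_{Nn}$ is a trace, which is computed in a few lines
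for both parities of $N$. Counting symmetric objects by a trace is a
familiar idea, used for tableaux by J.~Stembridge \cite{S} and for
matchings by M.~Rubey and B.~Westbury \cite{RW}; we have not seen it
applied to this problem. After that $G_n$ and $H_n$ are found at the same
time, as two minors of one Toeplitz matrix, and the passage to the limit
follows Borodin.

No tableaux or partitions occur below. We prove the basis theorem, the
formulas of Rains and the identity of I.~Gessel \cite{G} on the way. What
we quote is Jacobi's identity, Weyl's integration formula, Schur--Weyl
duality (whose proof is recalled in a footnote) and, in the last step only,
(\ref{BDJ}).

\heading{2}{II. Minors and the integral representation}

In this section $f(z)=e^{rz+sz^{-1}}$ with $r,s>0$, so that
$\pl_sf_k=f_{k+1}$ and $\pl_rf_k=f_{k-1}$. For an integer $m$ set
\[\tau_{n,m}=\det(f_{m+j-k})_{j,k=0}^{n-1},\qquad\tau_{0,m}=1.\]

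\noindent{\bf Lemma}. For $n\ge1$ and $\tau=\tau_{n,m}$ we have
\begin{align}
\tau^2-\tau_{n,m+1}\,\tau_{n,m-1}&=\tau_{n+1,m}\,\tau_{n-1,m},\label{J1}\\
\tau\,\pl_r\pl_s\tau-\pl_r\tau\,\pl_s\tau
&=\tau_{n+1,m}\,\tau_{n-1,m},\label{J2}\\
\tau\,\pl_s\tau_{n,m-1}-\tau_{n,m-1}\,\pl_s\tau
&=\tau_{n+1,m}\,\tau_{n-1,m-1}.\label{J3}
\end{align}

Let $M=(f_{m+j-k})_{j,k=0}^{n}$ and write $[j,k]$ for the minor of $M$
that omits row $j$ and column $k$. Jacobi's identity, valid for any square
matrix, states that for $j,k<n$
\[[j,k]\,[n,n]-[j,n]\,[n,k]=\det M\cdot\det M',\]
where $M'$ omits rows $j,n$ and columns $k,n$. Here
\[[0,0]=[n,n]=\tau,\qquad[0,n]=\tau_{n,m+1},\qquad[n,0]=\tau_{n,m-1}.\]
Now $\pl_s$ turns each row of $M$ into the next. So when $[n,k]$ is
differentiated row by row only its last row contributes, and
$\pl_s[n,k]=[n-1,k]$. Using columns, $\pl_r[j,n]=[j,n-1]$. The three
formulas are therefore the cases $(j,k)=(0,0)$, $(n-1,n-1)$ and $(n-1,0)$
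of Jacobi's identity. This proves the lemma.\medskip

Put $t=\sqrt{rs}$ and $p=\sqrt{r/s}$. Since $rz+sz^{-1}=t(pz+(pz)^{-1})$ we
have $f_k(r,s)=p^kf_k(t,t)$, and so
$\tau_{n,m}(r,s)=p^{nm}\,\tau_{n,m}(t,t)$. When $r=s$, transposition gives
$\tau_{n,-1}=\tau_{n,1}$ and Cramer's rule gives
$U_n=(-1)^{n-1}\tau_{n,1}/D_n$. Thus for all $n\ge0$
\[\tau_{n,0}=D_n(t),\qquad\tau_{n,\pm1}=(-1)^{n-1}\,p^{\pm n}\,U_n(t)\,D_n(t).\]
With $m=0$, formulas (\ref{J1}) and (\ref{J2}) divided by $D_n^2$ become
\begin{equation}
\Phi_n=\frac{D_{n+1}D_{n-1}}{D_n^2}=\pl_r\pl_s\log D_n(\sqrt{rs})
=\frac1{4t}\,\big(t\,(\log D_n)'\big)'.\label{Toda}
\end{equation}
As $D_n(0)=1$, two integrations yield (\ref{Dform}).\footnote{We work with
$t>0$. Formula (\ref{Dform}) extends to all real $t$ by analyticity, and
(\ref{PV})--(\ref{PIII}) are identities between meromorphic functions.}

Formula (\ref{J3}) with $m=0$ and with $m=1$, again divided by $D_n^2$,
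reads
\[\pl_s(p^{-n}U_n)=-p^{1-n}\,\Phi_nU_{n-1},\qquad
\pl_s(p^nU_n)=p^{n+1}\,\Phi_nU_{n+1}.\]
At $r=s$ we have $p=1$, $\pl_st=1/2$ and $\pl_sp=-1/(2t)$. Hence
\begin{align}
U_n'+\frac nt\,U_n&=-2\,\Phi_n\,U_{n-1},\label{down}\\
U_n'-\frac nt\,U_n&=2\,\Phi_n\,U_{n+1}.\label{up}
\end{align}
The second of these is also true, trivially, for $n=0$.

\heading{3}{III. The Painlev\'e equations}

What remains is elimination, as in \cite{H,TW}. The difference of
(\ref{down}) and (\ref{up}) is (\ref{dPII}). Next, (\ref{down}) says that
$(t^nU_n)'=-2t^n\Phi_nU_{n-1}$, and $\Phi_n(0)=1$ for $n\ge1$. By induction
\[U_n=(-1)^{n+1}\,t^n/n!+O(t^{n+1}).\]
This gives the stated behavior of $\Phi_n$ at $0$, and shows that no $U_n$
vanishes identically.

For (\ref{PV}) write $U,\,Y,\,\Phi$ for $U_n,\,U_{n+1},\,\Phi_n$. By
(\ref{up}), and by (\ref{down}) with $n+1$ in place of $n$,
\[tU'=nU+2t\Phi Y,\qquad(tY)'=-nY-2tU(1-Y^2).\]
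Differentiating the first relation and using both, we find
\[U''+\frac{U'}t=\frac{n^2}{t^2}\,U-4U\Phi-4UY(U'-\Phi Y).\]
The first relation also gives $4\Phi Y(U'-\Phi Y)=(U')^2-n^2U^2/t^2$, so
\[U''+\frac{U'}t=\frac U\Phi\Big(\frac{n^2}{t^2}-(U')^2\Big)-4U\Phi.\]
Insert this in $\Phi''+\Phi'/t=-2(U')^2-2U(U''+U'/t)$ and use $U^2=1-\Phi$
and $(UU')^2=(\Phi')^2/4$. The result is (\ref{PV}).

For (\ref{PIII}) let $Z=t\,U_nU_{n-1}$. Taking $U_n'$ from (\ref{down}) and
$U_{n-1}'$ from (\ref{up}) gives
\[t\,W'/W=1-2n-2t\,(W+W^{-1})+4Z,\qquad Z'=2Z\,(W-W^{-1}).\]
Therefore
\[(t\,W'/W)'=-2\,(W+W^{-1})+2\,(W-W^{-1})\,(4Z-t\,W'/W).\]
The last factor equals $2n-1+2t\,(W+W^{-1})$, and (\ref{PIII}) follows.

\heading{4}{IV. Counting by a trace}

This section and the next do not depend on the preceding two. Let
$V=\mathbb{C}^n$ with $n\ge1$. The space $V^{\otimes N}$ has the basis
$e_a=e_{a(1)}\otimes\cdots\otimes e_{a(N)}$, where $a$ runs over the maps
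$\{1,\dots,N\}\to\{1,\dots,n\}$, and $\cS_N$ acts on it by
$P_\si e_a=e_{a\circ\si^{-1}}$. Let $\cA$ be the linear span of the
operators $P_\si$.

The following is Theorem 8.2 of \cite{BR}. The first half of the proof is
the straightening argument of that paper, and the triangularity used in the
second half can be found in \cite{BDM}.\medskip

\noindent{\bf Lemma}. The $P_\si$ with $\ell_N(\si)\le n$ form a basis of
$\cA$.\medskip

Order permutations lexicographically by their sequences of values. Suppose
$\si$ is increasing on a set $I$ of $n+1$ positions. Every $a$ takes some
value twice on $I$, so $\sum{\rm sgn}(\pi)\,P_{\si\pi}=0$, the sum being
over the permutations $\pi$ of $I$. Rearranging an increasing subsequence
makes a permutation larger. Hence $P_\si$ is a linear combination of
operators $P_{\si'}$ with $\si'>\si$, and by downward induction the stated
operators span $\cA$.

Now suppose they satisfy a nontrivial relation
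$\sum c_{\si'}P_{\si'}=0$, and let $\si$ be the smallest permutation with
$c_\si\ne0$. Let $a(i)\in\{1,\dots,n\}$ be the greatest length of an
increasing subsequence of $\si$ ending at position $i$. Then $\si$ is
decreasing on each level set of $a$. If $P_{\si'}e_a=P_\si e_a$ then
$\si'=\si\pi$ where $\pi$ preserves each level set. So $\si'$ arises from
$\si$ by rearranging disjoint decreasing subsequences, and $\si'\le\si$.
It follows that the basis vector $P_\si e_a$ has coefficient $c_\si$ in
$\sum c_{\si'}P_{\si'}e_a=0$. This contradiction proves the lemma.\medskip

Write $\E$ for the expectation over $U\in\cU(n)$ with Haar measure.\medskip

\noindent{\bf Lemma}. With $N=2k+\ep$ we have
\begin{equation}
f_{Nn}=\E\big|(\tr U)^N\big|^2,\qquad
b_{Nn}=\E\big|(\tr U^2)^k\,(\tr U)^\ep\big|^2.\label{moments}
\end{equation}

These are the formulas of Rains \cite{R}. To prove them let $\gamma$ be
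either the identity or $\rho$, and let $C(X)=P_\gamma XP_\gamma^*$. The
graph of $\rho\si\rho^{-1}$ is the graph of $\si$ turned through
$180^\circ$, so the two permutations have the same $\ell_N$. Therefore $C$
permutes the basis just found, and the trace of $C$ on $\cA$ is the number
of basis elements it fixes. This number is $f_{Nn}$ when $\gamma$ is the
identity and $b_{Nn}$ when $\gamma=\rho$.

On the other hand, Schur--Weyl duality \cite{W} states that $\cA$ consists
of exactly those operators which commute with $U^{\otimes N}$ for all
$U\in\cU(n)$.\footnote{The operators commuting with $\cA$ are the symmetric
tensors in ${\rm End}(V)^{\otimes N}$. By polarization these are spanned by
the $B^{\otimes N}$ with $B\in{\rm End}(V)$, and unitary $B$ suffice since
a polynomial in the entries of $B$ that vanishes on $\cU(n)$ is zero. So
the commutant of the $U^{\otimes N}$ is the double commutant of $\cA$. This
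is $\cA$, because $\cA$ is an algebra which contains the identity and is
closed under adjoints.} Consequently
\[\Pi(X)=\E\big(U^{\otimes N}X\,(U^{\otimes N})^*\big)\]
is a projection of ${\rm End}(V^{\otimes N})$ onto $\cA$. Any map of the
form $X\mapsto BXB^*$ has trace $|\tr B|^2$, and so
\[\tr(C|_\cA)=\tr(C\,\Pi)=\E\big|\tr(P_\gamma U^{\otimes N})\big|^2.\]
Finally $\tr(P_\gamma U^{\otimes N})=\sum_a\prod_iU_{a(\gamma(i)),\,a(i)}$
is a product over the cycles of $\gamma$, in which a fixed point
contributes $\tr U$ and a transposition contributes $\tr U^2$. Since $\rho$
has $k$ transpositions and $\ep$ fixed points, we have (\ref{moments}).

\heading{5}{V. Odd permutations}

\noindent{\bf Theorem 1}. For $n\ge1$ the generating functions (\ref{GH})
are
\[\begin{array}{lll}
G_n=D_{n/2}^2,&H_n=D_{n/2-1}\,D_{n/2+1},&\quad n\ \mbox{even},\\[1ex]
G_n=D_{(n-1)/2}\,D_{(n+1)/2},\quad&H_n=D_{(n-1)/2}\,D_{(n+1)/2},
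&\quad n\ \mbox{odd}.\end{array}\]

Weyl's integration formula \cite{W} states that the eigenvalues
$z_j=e^{i\theta_j}$ of $U$ have density $|\Delta|^2/n!$ with respect to
$\prod d\theta_j/2\pi$, where $\Delta$ is the Vandermonde determinant
$\det(z_j^\alpha)$, $1\le j\le n$, $0\le\alpha\le n-1$. For $\ep=0$ or $1$
\begin{equation}
(z_1+\cdots+z_n)^\ep\,\Delta=\det(z_j^\alpha)_{1\le j\le n,\ \alpha\in J},
\qquad J=\{0,\dots,n-2\}\cup\{n-1+\ep\}.\label{vdm}
\end{equation}
Indeed each $z_j$ is a root of $\prod_i(z-z_i)$, so the column $(z_j^n)$ is
$z_1+\cdots+z_n$ times the column $(z_j^{n-1})$ plus a combination of the
columns of lower powers.

Let $d=1$ or $2$ and $h(z)=e^{t(z^d+z^{-d})}$. Then
\begin{align}
\sum_{k\ge0}\frac{t^{2k}}{(k!)^2}\,\E\big|(\tr U^d)^k(\tr U)^\ep\big|^2
&=\E\big|e^{t\tr U^d}\,(\tr U)^\ep\big|^2\nonumber\\
&=\frac1{n!}\int\big|\det(z_j^\alpha)_{\alpha\in J}\big|^2\,
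\prod_{j=1}^nh(z_j)\,\frac{d\theta_j}{2\pi}\nonumber\\
&=\det(h_{\alpha-\beta})_{\alpha,\beta\in J}.\label{minor}
\end{align}
For the first equality expand the exponential; the cross terms vanish
because Haar measure is invariant under $U\mapsto e^{i\phi}U$. The second
is Weyl's formula with (\ref{vdm}). For the third (Andr\'eief's identity)
expand the determinant and its conjugate and integrate term by
term.\footnote{Integrals of this kind are Toeplitz minors quite generally;
see D.~Bump and P.~Diaconis \cite{BD}.}

With $d=1$ and $\ep=0$, (\ref{moments}) turns (\ref{minor}) into Gessel's
identity
\begin{equation}
D_n(t)=\sum_{j\ge0}f_{jn}\,\frac{t^{2j}}{(j!)^2}.\label{Gessel}
\end{equation}
With $d=2$ the left side of (\ref{minor}) is $G_n$ or $H_n$ according as
$\ep=0$ or $1$. We separate the indices by parity, as was done for $G_n$ in
\cite{TW}. The set $J$ consists of the first $n_1$ even and the first $n_2$
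odd nonnegative integers, where
\[(n_1,n_2)=\left\{\begin{array}{ll}
(n/2+\ep,\ n/2-\ep),&n\ \mbox{even},\\[1ex]
((n+1)/2-\ep,\ (n-1)/2+\ep),&n\ \mbox{odd}.\end{array}\right.\]
Since $h_{2j}=f_j$ and $h_{2j+1}=0$, the matrix in (\ref{minor}) is the
direct sum of $T_{n_1}(f)$ and $T_{n_2}(f)$. Its determinant is
$D_{n_1}D_{n_2}$, and the theorem is proved.\medskip

\noindent{\bf Theorem 2}. For $\si$ uniform in $\cO_N$ and every real $s$,
\[\lim_{N\to\infty}{\rm Prob}\left(
\frac{\ell_N(\si)-2\sqrt N}{2^{2/3}N^{1/6}}\le s\right)=F(s)^2.\]

Let $F_j(n)=f_{jn}/j!$ be the distribution function of $\ell_j$ on $\cS_j$.
Comparing coefficients of $t^{2k}$ in Theorem~1 by means of (\ref{Gessel})
gives, for $N=2k+\ep$,
\begin{equation}
{\rm Prob}\,(\ell_N(\si)\le n)=\frac{b_{Nn}}{2^k\,k!}
=\sum_{j=0}^k2^{-k}\binom kj\,F_j(n_1)\,F_{k-j}(n_2).\label{mix}
\end{equation}
From here the argument is that of \cite{B}. Take $n$ to be the integer part
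of $2\sqrt N+2^{2/3}sN^{1/6}$, so that both $n_1$ and $n_2$ are
$2\sqrt{N/4}+s\,(N/4)^{1/6}+O(1)$. By Chebyshev's inequality the binomial
weights with $|j-k/2|>N^{3/5}$ have sum $O(N^{-1/5})$. For the other $j$ we
have $\sqrt j=\sqrt{N/4}+O(N^{1/10})$, and since $1/10<1/6$
\[n_1=2\sqrt j+(s+o(1))\,j^{1/6}\]
uniformly in $j$. Each $F_j$ is nondecreasing, so by (\ref{BDJ}), for any
$\delta>0$ and all large $N$, all these $F_j(n_1)$ lie between
$F(s-\delta)-\delta$ and $F(s+\delta)+\delta$. As $F$ is continuous they
tend uniformly to $F(s)$. The same holds for $F_{k-j}(n_2)$. Hence the
average (\ref{mix}) tends to $F(s)^2$, as asserted.

\begin{thebibliography}{99}

\bibitem{BDJ} J.~Baik, P.~Deift and K.~Johansson, {\it On the distribution
of the length of the longest increasing subsequence of random
permutations\/}, J.\ Amer.\ Math.\ Soc.\ {\bf 12} (1999) 1119--1178.

\bibitem{BR} J.~Baik and E.~M.~Rains, {\it Algebraic aspects of increasing
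subsequences\/}, Duke Math.\ J.\ {\bf 109} (2001) 1--65.

\bibitem{B} A.~Borodin, {\it Longest increasing subsequences of random
colored permutations\/}, Electron.\ J.\ Combin.\ {\bf 6} (1999) \#R13,
arXiv:math/9902001.

\bibitem{BDM} C.~Bowman, S.~Doty and S.~Martin, {\it Canonical bases and
new applications of increasing and decreasing subsequences to invariant
theory\/}, arXiv:2206.12001.

\bibitem{BD} D.~Bump and P.~Diaconis, {\it Toeplitz minors\/}, J.\ Combin.\
Theory Ser.~A {\bf 97} (2002) 252--271.

\bibitem{FW} P.~J.~Forrester and N.~S.~Witte, {\it Discrete Painlev\'e
equations, orthogonal polynomials on the unit circle and $N$-recurrences
for averages over $U(N)$ -- $P_{III'}$ and $P_V$ $\tau$-functions\/},
arXiv:math-ph/0305029.

\bibitem{G} I.~M.~Gessel, {\it Symmetric functions and P-recursiveness\/},
J.\ Combin.\ Theory Ser.~A {\bf 53} (1990) 257--285.

\bibitem{H} M.~Hisakado, {\it Unitary matrix models and Painlev\'e III\/},
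Mod.\ Phys.\ Lett.\ {\bf A11} (1996) 3001--3010.

\bibitem{K} K.~Kajiwara, Y.~Ohta, J.~Satsuma, B.~Grammaticos and A.~Ramani,
{\it Casorati determinant solutions for the discrete Painlev\'e-II
equation\/}, arXiv:solv-int/9310002.

\bibitem{PS} V.~Periwal and D.~Shevitz, {\it Unitary-matrix models as
exactly solvable string theories\/}, Phys.\ Rev.\ Lett.\ {\bf 64} (1990)
1326--1329.

\bibitem{R} E.~M.~Rains, {\it Increasing subsequences and the classical
groups\/}, Electron.\ J.\ Combin.\ {\bf 5} (1998) \#R12.

\bibitem{RW} M.~Rubey and B.~W.~Westbury, {\it Combinatorics of symplectic
invariant tensors\/}, arXiv:1504.02586.

\bibitem{S} J.~R.~Stembridge, {\it Canonical bases and self-evacuating
tableaux\/}, Duke Math.\ J.\ {\bf 82} (1996) 585--606.

\bibitem{TW} C.~A.~Tracy and H.~Widom, {\it Random unitary matrices,
permutations and Painlev\'e\/}, Comm.\ Math.\ Phys.\ {\bf 207} (1999)
665--685, arXiv:math/9811154.

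\bibitem{V} V.~E.~Vekslerchik, {\it Explicit solutions for a
(2+1)-dimensional Toda-like chain\/}, arXiv:1301.0414.

\bibitem{W} H.~Weyl, {\it The Classical Groups\/}, Princeton University
Press, 1939.

\end{thebibliography}
\end{document}
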